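\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Shallow Water Shear Flows and Necessity of the Ripa Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ripa's theorem states that a zonal flow in rotating shallow water is stable if, in some moving frame, its velocity opposes the potential vorticity gradient and nowhere exceeds the speed of gravity waves. We prove the converse for channel flows with monotone potential vorticity: whenever these conditions fail, there are growing normal modes at arbitrarily large wavenumbers. The velocity, depth and Coriolis profiles are general, and the potential vorticity may have jumps or be constant on intervals. We also obtain a Weyl law for the number of unstable modes produced by critical layers. The proof compares the large-wavenumber behavior of spectral branches that are not allowed to cross, and shows that their spectral flow is incompatible with a real spectrum.
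\end{abstract}

\section{Introduction}\label{sec:intro}

An incompressible parallel flow with monotone vorticity has no growing mode. In shallow water this is no longer true, because gravity waves can extract energy from the shear. The standard stability criterion, due to Ripa \cite{Ripa}, therefore supplements a condition on the potential vorticity with a bound on the Froude number. This paper shows that, for monotone potential vorticity, his criterion gives the exact threshold of instability.

\paragraph{Sheared shallow water model.}
Consider a zonal flow with velocity $U(y)$ and depth $H(y)>0$ in the channel $(x,y)\in\Rm\times[0,\ell]$. The Coriolis parameter is $f(y)$ and gravity is set to $1$. The flow is steady when $fU=-(H+h_b)'$, where $h_b(y)$ is the bottom elevation. We allow any bottom, so that $U$, $H$ and $f$ are independent profiles. Perturbations $(u,v,\eta)$ of the velocity and depth satisfy
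\begin{equation}\label{eq:SW}
\begin{aligned}
 (\partial_t+U\partial_x)u-(f-U')v+\partial_x\eta&=0,\\
 (\partial_t+U\partial_x)v+fu+\partial_y\eta&=0,\\
 (\partial_t+U\partial_x)\eta+H\partial_xu+\partial_y(Hv)&=0,
\end{aligned}
\end{equation}
with $v=0$ on the walls. When $f=0$ and $H=1$, these are also the linearized isentropic Euler equations about a shear flow, with unit sound speed.

An \emph{unstable mode} is a nonzero solution proportional to $e^{i\xi(x-ct)}$, with $\xi>0$ and $\Im c>0$, whose components $v$ and $\eta$ are continuous in $y$. The flow is \emph{stable} if it has no unstable mode.

\paragraph{Ripa's conditions.}
The potential vorticity of the flow is $Q=(f-U')/H$. Ripa \cite{Ripa}, extending the non-rotating result of Blumen \cite{Blumen}, proved stability when there is $\alpha\in\Rm$ such that
\begin{equation}\label{eq:Ripa}
 (\alpha-U)\,dQ\geq0\qquad\text{and}\qquad(\alpha-U)^2\leq H\quad\text{on }[0,\ell].
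\end{equation}
If $Q$ is monotone, the first inequality alone can always be satisfied. The question is whether the failure of the two inequalities together forces an instability.

\paragraph{Earlier work on the converse.}
Three mechanisms of instability are known from computations and formal asymptotics. The first is a resonance of two gravity waves, studied for Couette flow by Satomura \cite{Sat} and by Knessl and Keller \cite{KK}, and for rotating flows by Hayashi and Young \cite{HY}. The second is the amplification of a gravity wave at a critical layer, where $U=c$; see Balmforth \cite{Balm}, Riedinger and Gilbert \cite{RG}, and Boyd and Christidis \cite{BC} for the equatorial Kelvin wave. The third couples a gravity wave to the Rossby wave carried by a jump of $Q$; see Ford \cite{Ford} and Dritschel and Vanneste \cite{DV}. All three are instances of the interaction of waves with energies of opposite signs \cite{Cairns,HY}.

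The closest rigorous result we know is the construction of unstable acoustic modes of supersonic boundary layers by Masmoudi, Wang, Wu and Zhang \cite{MWWZ}. To our knowledge, the necessity of \eqref{eq:Ripa} for general monotone $Q$ has remained open. One difficulty is that the growth rates predicted by these mechanisms are exponentially small in $\xi$. Another is that a general profile has several wave guides and critical layers, which may resonate with each other.

\paragraph{Instability from spectral flow.}
Our starting point is the analysis by Bal and Yu \cite{BY} of the case $U=0$, $H=1$ on the whole plane. They reduce the system to a Sturm--Liouville problem in which a jump of $f$ acts as a point potential, with strength inversely proportional to the phase speed. At large wavenumbers each jump binds its own branch of spectrum. Since branches are simple and cannot cross, their large-wavenumber behavior determines the spectral flow. In \cite{BY}, and for photonic systems in \cite{FB}, jumps lead to a violation of the bulk-edge correspondence.

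With shear the problem is no longer self-adjoint, and the same reasoning gives an obstruction to stability. We regard $\xi^2$ as the eigenvalue and $c$ as the parameter. In a stable flow each branch $c\mapsto\xi^2(c)$ must be monotone. Eastward gravity waves require decreasing branches, while westward gravity waves and the waves bound to upward jumps of $Q$ require increasing ones. When \eqref{eq:Ripa} fails, both kinds would have to coexist without crossing. A counting version of this argument handles critical layers. No exponentially small quantity has to be computed.

\paragraph{Outline.}
Section \ref{sec:main} states the assumptions and the two main theorems. They are proved in section \ref{sec:proofs}. Section \ref{sec:ex} gives explicit thresholds for several flows.

\section{Main results}\label{sec:main}

We assume that there are points $0=y_0<y_1<\dots<y_{J+1}=\ell$ such that $U$, $H$ and $f$ are of class $C^3$ up to the endpoints on each piece $(y_j,y_{j+1})$. The functions $U$ and $H>0$ are continuous on $[0,\ell]$, while $f$, $U'$ and $Q$ may jump at the $y_j$. We denote by $dQ$ the derivative of $Q$, a measure on $(0,\ell)$, and by $\supp dQ$ its closed support in $[0,\ell]$. A \emph{plateau} is a maximal nontrivial interval on which $U$ is constant. Define
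\[
 c_+=\min(U+\sqrt H),\qquad c_-=\max(U-\sqrt H),\qquad \Sigma=U(\supp dQ),\qquad c_Q=\max\Sigma,
\]
with $c_Q=-\infty$ when $Q$ is constant.

\begin{theorem}[Necessity of Ripa's conditions]\label{thm:main}
Assume that $Q$ is monotone and that $U$ has finitely many plateaus. Then the flow is stable if and only if \eqref{eq:Ripa} holds for some $\alpha\in\Rm$. For nondecreasing $Q$, this condition reads
\begin{equation}\label{eq:crit}
 \max(c_-,c_Q)\leq c_+.
\end{equation}
When it fails, unstable modes exist for an unbounded set of wavenumbers.
\end{theorem}

The reflection $x\mapsto-x$ changes the signs of $U$, $f$ and $Q$ and preserves \eqref{eq:Ripa}, with $\alpha$ replaced by $-\alpha$. It is thus enough to treat nondecreasing $Q$. In that case the first inequality in \eqref{eq:Ripa} means $\alpha\geq c_Q$ and the second means $c_-\leq\alpha\leq c_+$, which gives \eqref{eq:crit}.

\medskip

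To count unstable modes, we introduce for real $c$ the densities of eastward and westward gravity waves
\begin{equation}\label{eq:rho}
 \rho_\pm(c)=\frac1\pi\int_{\{\pm(c-U)>\sqrt H\}}\Big(\frac{(c-U)^2}{H}-1\Big)^{1/2}dy.
\end{equation}
Both are continuous. The function $\rho_+$ vanishes for $c\leq c_+$ and is strictly increasing for $c\geq c_+$. The function $\rho_-$ vanishes for $c\geq c_-$ and is strictly decreasing for $c\leq c_-$.

A real number $c$ is \emph{regular} if it differs from all $U(y_j)$, $0\leq j\leq J+1$, and $U'\neq0$ on $\{U=c\}$. By Sard's theorem, regular values form an open set of full measure. The multiplicity of an unstable phase speed is its order as a zero of the Evans function $D$ defined in section \ref{sec:proofs}.

\begin{theorem}[Number of unstable modes]\label{thm:count}
Let $I=[c_1,c_2]$ be an interval of regular values with
\[
 \max(c_+,c_-)<c_1<c_2<\max U,
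\]
and assume that $Q'>0$ on $U^{-1}(I)$. Then the number of unstable phase speeds at wavenumber $\xi$ with $\Re c\in I$, counted with multiplicity, is
\[
 \big(\rho_+(c_2)-\rho_+(c_1)\big)\,\xi+o(\xi),\qquad\xi\to\infty.
\]
In particular, every sufficiently large wavenumber is unstable.
\end{theorem}

Theorem \ref{thm:count} does not require $Q$ to be monotone. If $Q$ is nondecreasing with $Q'>0$ on every piece, such an interval $I$ exists exactly when \eqref{eq:crit} fails. The criterion is then also sharp in a zonally periodic channel of any period.

Both theorems concern normal modes in a channel of finite width, and they give no lower bound on growth rates. We do not claim that \eqref{eq:Ripa} is necessary when $Q$ is not monotone.

\section{Derivation of the main results}\label{sec:proofs}

\paragraph{Reduction to a first-order system.}
Set
\[
 \lambda=\xi^2,\qquad\sigma=c-U,\qquad p=H-\sigma^2,\qquad Hv=i\xi w.
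\]
For a normal mode, \eqref{eq:SW} becomes
\begin{equation}\label{eq:mode}
 \eta=\sigma u+Qw,\qquad \eta'+fu+\lambda\sigma w/H=0,\qquad w'=\sigma\eta-Hu.
\end{equation}
We insert the first equation into the second, use the third together with $f-U'=HQ$, and divide by $\sigma$. This gives the equivalent system
\begin{equation}\label{eq:sys}
 w'=\sigma Qw-pu,\qquad du=-\Big(\sigma Qu+\big(Q^2+\tfrac\lambda H\big)w\Big)dy-\frac w\sigma\,dQ,
\end{equation}
with $w(0)=w(\ell)=0$. At a jump of $Q$, the second equation expresses the continuity of $\eta$. For $U=0$ and $H=1$, eliminating $u$ gives the scalar equation of \cite{BY}.

\paragraph{Two energy identities.}
We first recall why \eqref{eq:Ripa} is sufficient. Given an unstable mode, define for $\alpha\in\Cm$
\[
 \mathcal E(\alpha)=\int_0^\ell\Big(H|u|^2+|\eta|^2-2(\alpha-U)\Re(u\bar\eta)+\frac\lambda H|w|^2\Big)dy+\int(\alpha-U)\Big|\frac w\sigma\Big|^2dQ.
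\]
By \eqref{eq:mode} and \eqref{eq:sys}, we have $\mathcal E(c)=-\int d(w\bar u)=0$. The function $\mathcal E$ is affine with real coefficients and $c$ is not real, so $\mathcal E\equiv0$. Under \eqref{eq:Ripa}, $\mathcal E(\alpha)\geq\lambda\int|w|^2/H$, whence $w=0$. Since $p\neq0$ when $\Im c>0$, we get $u=\eta=0$, a contradiction.

Next, multiply the equations in \eqref{eq:SW} by $H\bar u$, $H\bar v$ and $\bar\eta$, integrate, and take real parts. We obtain
\[
 \xi\Im c\int_0^\ell\big(H|u|^2+H|v|^2+|\eta|^2\big)dy=-\Re\int_0^\ell HU'v\bar u\,dy.
\]
Every unstable mode therefore satisfies
\begin{equation}\label{eq:growth}
 \Im c\leq\|U'\|_\infty/(2\xi).
\end{equation}

\paragraph{Evans function.}
We remove the singular term in \eqref{eq:sys} by means of a quasi-derivative, as in \cite{AEZ}. For $c\in\Cm\setminus\Sigma$, let $L(y;c)=\int_{(0,y]}\sigma^{-1}dQ$ and $z=u+Lw$. Then $(w,z)$ is absolutely continuous and \eqref{eq:sys} reads
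\begin{equation}\label{eq:reg}
 w'=aw-pz,\qquad z'=-az-\Big(b+\frac\lambda H\Big)w,
\end{equation}
where $a=\sigma Q+pL$ and $b=Q^2-2\sigma QL-pL^2$. We define
\[
 D(c,\lambda)=w(\ell)\quad\text{for the solution with}\quad(w,z)(0)=(0,1).
\]
This function is holomorphic on $(\Cm\setminus\Sigma)\times\Cm$. Unstable modes correspond exactly to its zeros with $\Im c>0$ and $\lambda>0$.

For regular $c$, let $Y_1<\dots<Y_m$ be the solutions of $U(y)=c$ and set
\[
 \gamma_i=\pi Q'(Y_i)/|U'(Y_i)|.
\]

\begin{lemma}\label{lem:evans}
Let $I$ be a compact interval of regular values. From the upper half-plane, $c\mapsto L(\cdot;c)\in L^2(0,\ell)$ extends continuously to $I+i[0,1]$, and
\begin{equation}\label{eq:ImL}
 \Im L(y;c)=-\sum_{Y_i<y}\gamma_i\qquad\text{for }c\in I.
\end{equation}
The function $D$ extends continuously to $(I+i[0,1])\times\Cm$. It is entire in $\lambda$ and satisfies there
\begin{equation}\label{eq:bound}
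 |D(c,\lambda)|\leq\exp\big(C(1+|\lambda|^{1/2})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $I'$ be a slightly larger interval of regular values. Outside $U^{-1}(I')$, $|\sigma|$ is bounded below. The set $U^{-1}(I')$ is a finite union of intervals, each contained in one piece, on which $U'\neq0$. On such an interval, a primitive of $Q'/\sigma$ is
\[
 -\frac{Q'}{U'}\log\sigma+\int\Big(\frac{Q'}{U'}\Big)'\log\sigma\,dy,\qquad0\leq\arg\sigma\leq\pi.
\]
The map $c\mapsto\log\sigma$ is continuous into $L^2$ up to the real axis, which gives the extension of $L$. Taking imaginary parts gives \eqref{eq:ImL}.

Thus $a\in L^2$ and $b\in L^1$ depend continuously on $c$, and so does the solution of \eqref{eq:reg}. Gronwall's inequality for $\big(w,z/(1+|\lambda|^{1/2})\big)$ yields \eqref{eq:bound}.
\end{proof}

From now on, $L$ and $D$ at a regular value denote these limits.

\paragraph{Real phase speeds.}
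Let $c>c_+$ be real, and either regular or outside $\Sigma$. We call \emph{conservative system} the system \eqref{eq:reg} with $L$ replaced by $\Re L$. Its coefficients $a^0,b^0$ are real, and we denote its Evans function by $D^0$. If $c\notin\Sigma$, it coincides with \eqref{eq:reg}.

For a solution of \eqref{eq:reg}, set $z^0=z-i(\Im L)w$. By \eqref{eq:ImL}, $(w,z^0)$ solves the conservative system between the points $Y_i$, with jumps
\begin{equation}\label{eq:jump}
 z^0(Y_i^+)-z^0(Y_i^-)=i\gamma_iw(Y_i).
\end{equation}
For the solution defining $D$, differentiating in $y$ gives the two identities
\begin{align}
 \Im(\bar wz^0)(\ell)&=\sum_i\gamma_i|w(Y_i)|^2-\Im\lambda\int_0^\ell\frac{|w|^2}H\,dy,\label{eq:flux}\\
 (z^0\partial_\lambda w-w\,\partial_\lambda z^0)(\ell)&=\int_0^\ell\frac{w^2}H\,dy.\label{eq:wronsk}
\end{align}
The function $w$ of a nontrivial solution cannot vanish identically on an interval where $p\not\equiv0$, since $z^0$ would vanish there as well. Note that $p\not\equiv0$ on $[0,\ell]$ because $c>c_+$.

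Let $K\subset[0,\ell]$ be an interval on which $p\not\equiv0$. For real $\lambda$, write the solution of the conservative system that starts from $(0,1)$ at the left end of $K$ as $r(\sin\theta,\cos\theta)$, with $\theta=0$ initially. Let $\theta_K(c,\lambda)$ be the value of this Pr\"ufer angle at the right end, and set $\Theta=\theta_{[0,\ell]}$. The identity \eqref{eq:wronsk} for the conservative system on $K$ shows that $\partial_\lambda\theta_K>0$. The Dirichlet eigenvalues on $K$ are the solutions of $\theta_K\in\pi\mathbb Z$, and they are simple.

Lemma \ref{lem:prufer}, proved at the end of this section, gives
\begin{equation}\label{eq:weyl}
 \theta_K(c,\xi^2)=\xi\int_K\Big(\frac{\max(-p,0)}H\Big)^{1/2}dy+o(\xi),\qquad|\theta_K(c,\xi^2)|\leq C\xi\quad(\xi\geq1).
\end{equation}
The constant $C$ is uniform in $K$ and in $c$ on compact sets of regular values. In particular, $\Theta(c,\xi^2)=\pi\xi(\rho_++\rho_-)(c)+o(\xi)$.

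We call a compact interval $I\subset(c_+,\infty)$ of regular values \emph{admissible} if $Q'\geq0$ on $U^{-1}(I)$.

\begin{lemma}\label{lem:real}
Let $I$ be admissible and $c\in I$.
\begin{enumerate}
\item[(i)] $D(c,\lambda)\neq0$ when $\Im\lambda<0$.
\item[(ii)] Real zeros of $D(c,\cdot)$ are simple. At such a zero, $(w,z^0)$ solves the conservative system on $[0,\ell]$, and $w(Y_i)=0$ whenever $\gamma_i>0$.
\item[(iii)] Let $\lambda_0\geq1$ be such that $D(\cdot,\lambda_0)\neq0$ on $I$. For $\xi^2>\lambda_0$ with $D(c,\xi^2)\neq0$, let $A(c,\xi)$ be the increment of $\arg D(c,\cdot)$ from $\lambda_0$ to $\xi^2$ through the lower half-plane. Then $|A(c,\xi)|\leq C\xi$ uniformly on $I$, and for each $c$,
\[
 A(c,\xi)=\pi\xi(\rho_++\rho_-)(c)+o(\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At a zero of $D$ the left side of \eqref{eq:flux} vanishes. Since $\gamma_i\geq0$, this proves (i). If the zero is real, then $\gamma_iw(Y_i)=0$ for all $i$. The jumps \eqref{eq:jump} then vanish, $w$ is real, and \eqref{eq:wronsk} gives $\partial_\lambda D\neq0$. This proves (ii).

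For (iii), replace $\gamma_i$ by $t_i\gamma_i$ in \eqref{eq:jump}, with $t\in[0,1]^m$. The resulting Evans function is affine in each $t_i$, and it has no zero with $\Im\lambda<0$ by the same argument. A segment that avoids the origin subtends an angle less than $\pi$. Changing the $t_i$ one at a time, we find that the increments of $\arg D$ and $\arg D^0$ along any path in the lower half-plane differ by at most $2m\pi$.

The function $D^0$ is real on the real axis and has simple zeros there. Its argument gains $\pi$ each time we pass below one of them. Hence $A=\Theta(c,\xi^2)-\Theta(c,\lambda_0)+O(1)$, uniformly on $I$, and \eqref{eq:weyl} concludes the proof.
\end{proof}

\paragraph{Complex phase speeds.}
When $\Im c>0$, we have $p\notin(-\infty,0]$. The principal square root $\kappa=(p/H)^{1/2}$ is then Lipschitz in $y$, with $\Re\kappa>0$. Set
\[
 \Phi(c)=\int_0^\ell\kappa\,dy.
\]
This function is holomorphic in the upper half-plane and continuous up to the real axis. As $\Im c\downarrow0$, $\kappa$ tends to $\mp i|\kappa|$ on $\{\pm\sigma>\sqrt H\}$ and to a real limit elsewhere. Therefore
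\begin{equation}\label{eq:ImPhi}
 \Im\Phi(c)=\pi(\rho_--\rho_+)(c),\qquad c\in\Rm.
\end{equation}

\begin{lemma}\label{lem:wkb}
For $c$ in a compact subset of $\{\Im c>0\}$ and $\xi$ large,
\[
 D(c,\xi^2)=\xi^{-1}\exp\big(\xi\Phi(c)+R(c,\xi)\big),
\]
where $R$ is uniformly bounded and continuous in $\xi$.
\end{lemma}

\begin{proof}
The coefficients $a$ and $b$ are now bounded. The functions $\psi_\pm=w\mp H\kappa z/\xi$ satisfy
\[
 \psi_\pm'=\pm\xi\kappa\psi_\pm+O(|\psi_+|+|\psi_-|).
\]
The ratio $q=\psi_-/\psi_+$ starts at $-1$ and solves $q'=-2\xi\kappa q+O(1+|q|^2)$. For large $\xi$, it follows that $|q|\leq1$ on $[0,\ell]$ and $|q(\ell)|\leq\frac12$. Thus $\psi_+$ does not vanish and $\psi_+'/\psi_+=\xi\kappa+O(1)$. We conclude using $\psi_+(0)=-H(0)\kappa(0)/\xi$ and $D=\frac12\psi_+(\ell)(1+q(\ell))$.
\end{proof}

\paragraph{Spectral flow of a stable profile.}
Eastward waves enter \eqref{eq:ImPhi} and Lemma \ref{lem:real}(iii) with opposite signs. In the absence of unstable modes, this discrepancy has to be carried by real zeros of $D$. To make this precise, we introduce the hypothesis
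\begin{equation}\label{eq:S}
 \text{there is $\xi_0\geq1$ such that no unstable mode has }\xi\geq\xi_0.\tag{S}
\end{equation}
Assume \eqref{eq:S}. Let $c$ belong to an admissible interval and let $\lambda>\xi_0^2$ be a real zero of $D(c,\cdot)$. Since it is simple, it continues to a unique zero of $D(c+i\tau,\cdot)$ for small $\tau>0$. That zero depends continuously on $\tau$ and is not real, by \eqref{eq:S}. We say that $\lambda$ is \emph{descending} if it moves into the lower half-plane.

\begin{proposition}\label{prop:flow}
Assume \eqref{eq:S}, and let $c_*$ be an interior point of an admissible interval. There are $\lambda_0>\xi_0^2$ and an arbitrarily short admissible interval $I$ around $c_*$, on which $D(\cdot,\lambda_0)\neq0$, with the following property. Let $\nu(c,\xi)$ be the number of descending zeros in $(\lambda_0,\xi^2)$. Then, along a sequence $\xi\to\infty$,
\begin{equation}\label{eq:flow}
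 \frac1\xi\int\varphi(c)\,\nu(c,\xi)\,dc\longrightarrow\int\varphi\,\rho_+\,dc
\end{equation}
for all smooth $\varphi$ supported in the interior of $I$.
\end{proposition}

\begin{proof}
Choose $\lambda_0>\xi_0^2$ with $D(c_*,\lambda_0)\neq0$. Then choose $I$ and $\tau_0\in(0,1)$ such that $D(\cdot,\lambda_0)$ does not vanish on $\mathcal R=I+i[0,\tau_0]$. For $c\in\mathcal R$ with $\Im c>0$, let $B(c,\xi)$ be the increment of $\arg D(c,\cdot)$ along the real segment $[\lambda_0,\xi^2]$. By \eqref{eq:S} it is well defined, and it is harmonic in $c$. By Lemma \ref{lem:wkb}, $B(c,\xi)/\xi\to\Im\Phi(c)$ for each such $c$.

We bound $B$ by Backlund's argument \cite[\S9.4]{Tit}. Take $|\omega|=1$ with $\omega D(c,\lambda_0)>0$, and consider the entire function
\[
 \lambda\mapsto\omega D(c,\lambda)+\overline{\omega D(c,\bar\lambda)}.
\]
It is bounded below at $\lambda_0$, uniformly on $\mathcal R$. By \eqref{eq:bound} and Jensen's formula, it has $O(\xi)$ zeros in $[\lambda_0,\xi^2]$. Between consecutive zeros, $\omega D$ stays in a half-plane. Hence $|B|\leq C\xi$ uniformly.

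The harmonic functions $h_\xi=B/\xi-\Im\Phi$ are thus uniformly bounded and converge pointwise to $0$. Set $g_\xi(\tau)=\int\varphi(s)h_\xi(s+i\tau)\,ds$. Both $g_\xi$ and $g_\xi''=-\int\varphi''h_\xi\,ds$ are uniformly bounded on $(0,\tau_0)$, and so is $g_\xi'$. Since $g_\xi(\tau)\to0$ for each $\tau>0$, we obtain $g_\xi(0^+)\to0$.

It remains to identify the boundary values of $B$. Let $c\in I$ with $D(c,\xi^2)\neq0$. Deform $[\lambda_0,\xi^2]$ by small semicircles below the real zeros of $D(c,\cdot)$. The increment of $\arg D(c+i\tau,\cdot)$ along the deformed path tends to $A(c,\xi)$ as $\tau\downarrow0$. For small $\tau$, the two paths enclose exactly the descending zeros, counterclockwise. Therefore
\[
 \lim_{\tau\downarrow0}B(c+i\tau,\xi)=A(c,\xi)-2\pi\nu(c,\xi).
\]
By Fubini's theorem, for almost every $\xi$ we have $D(c,\xi^2)\neq0$ for almost every $c\in I$. Along a sequence of such $\xi$, dominated convergence and \eqref{eq:ImPhi} give
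\[
 \frac1\xi\int\varphi\,(A-2\pi\nu)\,dc\longrightarrow\pi\int\varphi\,(\rho_--\rho_+)\,dc.
\]
By Lemma \ref{lem:real}(iii), $\xi^{-1}\int\varphi A\,dc\to\pi\int\varphi\,(\rho_++\rho_-)\,dc$. Subtracting yields \eqref{eq:flow}.
\end{proof}

\paragraph{Branches away from $\Sigma$.}
For real $c>c_+$ outside $\Sigma$, we have $D=D^0$. By \eqref{eq:flux} and \eqref{eq:wronsk}, all zeros of $D(c,\cdot)$ are real and simple. We label them by
\[
 \Theta(c,\lambda_n(c))=n\pi.
\]
Since $\Theta$ is increasing in $\lambda$ and tends to $+\infty$, the branch $\lambda_n(c)$ exists and exceeds $\lambda$ whenever $\Theta(c,\lambda)<n\pi$. The branches are real analytic in $c$ and do not cross.

\begin{lemma}\label{lem:mono}
Under \eqref{eq:S}, $\lambda_n'(c)\neq0$ whenever $\lambda_n(c)>\xi_0^2$. Such a zero is descending if and only if $\lambda_n'(c)<0$.
\end{lemma}

\begin{proof}
The branch extends holomorphically near $c$, and the extension still consists of zeros of $D$. If $\lambda_n'(c)=0$, then $\lambda_n-\lambda_n(c)$ is identically zero or vanishes to order at least two. In both cases $\lambda_n$ takes real values at points of the upper half-plane arbitrarily close to $c$, which contradicts \eqref{eq:S}. The second claim follows from $\lambda_n(c+i\tau)=\lambda_n(c)+i\tau\lambda_n'(c)+O(\tau^2)$.
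\end{proof}

\paragraph{The wave bound to a jump.}
We now construct the analogue of the jump modes of \cite{BY}. For a single jump $[Q]$ at $y_j$, one expects a wave with $\xi\,(U(y_j)-c)\to\frac12H(y_j)[Q]$. This is the half-jump value of \cite{BY} in the frame moving with the flow. We only need the following weaker statement, which also covers plateaus.

\begin{lemma}\label{lem:rossby}
Let $Q$ be nondecreasing, and let $c_Q>c_+$ be isolated in $\Sigma$. For small $\eps>0$, there are a constant $C_2>0$ and a continuous function $\Lambda$ on $[c_Q-\eps,c_Q)$ with the following properties. We have $\Lambda(c)\to+\infty$ as $c\uparrow c_Q$, and whenever $\Lambda(c)\geq C_2$, the function $D(c,\cdot)$ has a zero within distance $C_2$ of $\Lambda(c)$.
\end{lemma}

\begin{proof}
Take $\eps$ such that
\begin{equation}\label{eq:eps}
 c_Q-\eps>c_+,\qquad\Sigma\cap[c_Q-2\eps,c_Q)=\emptyset,\qquad8\eps^2\leq\min H.
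\end{equation}
Let $K$ be a component of $\{|U-c_Q|\leq\eps\}$ that meets $\supp dQ$. On $K$ we have $p\geq H/2$. The measure $dQ$ has positive mass in the interior of $K$, and on $K$ it is supported in $Z=K\cap\{U=c_Q\}$. Define
\[
 \Lambda(c)=\max\Big\{\frac1{c_Q-c}\int_Kw^2\,dQ-\int_K\Big(\frac{(w'-\sigma Qw)^2}p+Q^2w^2\Big)dy\Big\},
\]
where the maximum is over real $w\in H^1_0(K)$ with $\int_Kw^2/H=1$. It is attained because $H_0^1(K)$ embeds compactly in $C(K)$, and it is continuous in $c$. A fixed test function shows that $\Lambda(c)\to+\infty$ as $c\uparrow c_Q$. A maximizer $w$, together with $u=-(w'-\sigma Qw)/p$, solves \eqref{eq:sys} on $K$ with $\lambda=\Lambda(c)$.

Let $\zeta$ be a smooth cutoff on $K$, equal to $1$ near $Z$ and to $0$ near those endpoints of $K$ that are not walls. Let $\zeta_1$ be smooth, equal to $1$ on the support of $1-\zeta$ and to $0$ near $Z$. Away from $Z$,
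\[
 -(wu)'=pu^2+(Q^2+\Lambda/H)w^2.
\]
We multiply by $\zeta_1^2$, integrate by parts and use the Cauchy--Schwarz inequality. For $\Lambda>0$ this gives
\begin{equation}\label{eq:cacc}
 \|\zeta_1u\|_2^2+\Lambda\|\zeta_1w\|_2^2\leq C,
\end{equation}
with $C$ independent of $c$.

Extend $\hat w=\zeta w$ and $\hat u=\zeta u-\zeta'w/p$ by zero to $[0,\ell]$. They satisfy the boundary conditions and the first equation of \eqref{eq:sys} exactly. They satisfy the second with an additional source $(F/H)\,dy$ on the right, where
\[
 F/H=\zeta'u-(\zeta'w/p)'-\sigma Q\zeta'w/p.
\]
By \eqref{eq:cacc}, $\|F\|_2\leq C$, and $\|\hat w\|_2$ is bounded below when $\Lambda$ is large.

If $D(c,\Lambda)=0$ we are done. Otherwise, variation of constants gives $\hat w=GF$, where $G$ is an integral operator on $L^2(dy/H)$ with a continuous, real and symmetric kernel. Thus $G$ is compact and self-adjoint. If $\mu\neq0$ is an eigenvalue of $G$, then $\Lambda-1/\mu$ is a zero of $D(c,\cdot)$. Since $\|G\|$ is bounded below uniformly in $c$, there is such a zero within a bounded distance of $\Lambda$.
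\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency was shown above. Let $Q$ be nondecreasing, assume that $\max(c_-,c_Q)>c_+$, and suppose that \eqref{eq:S} holds. We derive a contradiction in each of the following cases:
\begin{enumerate}
\item some open subinterval of $(c_+,c_-)$ is disjoint from $\Sigma$;
\item $c_Q\geq c_-$, $c_Q>c_+$, and $c_Q$ is not isolated in $\Sigma$;
\item $c_Q>\max(c_+,c_-)$ and $c_Q$ is isolated in $\Sigma$.
\end{enumerate}
These cases are exhaustive. Indeed, case 1 occurs if $c_Q<c_-$, and also if $c_Q=c_-$ is isolated in $\Sigma$.

\medskip\noindent\emph{Case 1: two gravity waves.}
Apply Proposition \ref{prop:flow} with $I=[c_1,c_2]\subset(c_+,c_-)\setminus\Sigma$. Since $D(\cdot,\lambda_0)\neq0$ on $I$, each branch above $\lambda_0$ is defined on all of $I$. It is strictly monotone by Lemma \ref{lem:mono}.

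The number of decreasing branches in $(\lambda_0,\xi^2)$ is $\nu(c,\xi)$. Let $\nu'(c,\xi)$ be the number of increasing ones. By \eqref{eq:weyl}, $(\nu+\nu')/\xi\to\rho_++\rho_-$ boundedly on $I$. Along the sequence of the proposition, $\nu/\xi$ therefore converges weakly to $\rho_+$, and $\nu'/\xi$ to $\rho_-$.

Neither limit is constant on $I$. So for some $\xi$, neither $\nu$ nor $\nu'$ is constant on $I$. There are then a decreasing branch $\lambda_n$ and an increasing branch $\lambda_{n'}$ with
\[
 \lambda_{n'}(c_1)<\xi^2\leq\lambda_n(c_1),\qquad\lambda_n(c_2)<\xi^2\leq\lambda_{n'}(c_2).
\]
These two branches cross, which is impossible.

\medskip\noindent\emph{Case 2: a critical layer.}
Since $\rho_+(c_Q)>0=\rho_-(c_Q)$, we have $\rho_+>\rho_-$ near $c_Q$. Choose $y\in\supp dQ$ such that $U(y)$ is close to $c_Q$ and differs from the finitely many values taken by $U$ at the $y_j$ and on plateaus. Arbitrarily close to $y$ there is an interval on which $Q'>0$, and $U$ is not constant on it. The image of this interval contains a regular value $c_*$.

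We may thus apply Proposition \ref{prop:flow} on an interval $I$ where $\rho_+>\rho_-$ and where each $c$ has a critical point $Y(c)$ with $Q'(Y(c))>0$. By Lemma \ref{lem:real}(ii), every real zero of $D(c,\cdot)$ is a Dirichlet eigenvalue of the conservative system on both $[0,Y(c)]$ and $[Y(c),\ell]$. Hence $\nu$ is at most the average of the two corresponding counting functions. By \eqref{eq:weyl}, $\nu\leq C\xi$ and
\[
 \limsup_{\xi\to\infty}\frac{\nu(c,\xi)}\xi\leq\frac{\rho_+(c)+\rho_-(c)}2<\rho_+(c),\qquad c\in I.
\]
By Fatou's lemma, this contradicts \eqref{eq:flow} for $\varphi\geq0$, $\varphi\not\equiv0$.

\medskip\noindent\emph{Case 3: a jump or a plateau.}
Take $\eps$ as in \eqref{eq:eps}, with in addition $c_1:=c_Q-\eps>c_-$. Let $c\in[c_1,c_Q)$. On $\supp dQ$, either $\sigma<0$ or $\sigma\geq\eps$. Thus $Q'/\sigma\leq C$ uniformly in $c$, where $Q'/\sigma$ is set to $0$ outside $\supp dQ$.

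Let $\phi$ be the Pr\"ufer angle of $(w,u/\xi)$, chosen in the same interval $[j\pi,(j+1)\pi)$ as the angle of $(w,z)$. By \eqref{eq:sys}, on each piece and for $\xi\geq1$,
\[
 \phi'=\xi\Big(\frac{\sin^2\phi}H-p\cos^2\phi\Big)+\sigma Q\sin2\phi+\frac1\xi\Big(Q^2+\frac{Q'}\sigma\Big)\sin^2\phi\leq C\xi.
\]
At each $y_j$, $\phi$ changes by less than $\pi$. Hence $\Theta(c,\xi^2)\leq C_1\xi$ for $\xi\geq1$, uniformly in $c$. For all large $n$, the branch $\lambda_n$ is therefore defined on $[c_1,c_Q)$ and satisfies
\begin{equation}\label{eq:lower}
 \lambda_n(c)\geq(n\pi/C_1)^2>\xi_0^2.
\end{equation}
It is strictly monotone by Lemma \ref{lem:mono}. Since $\rho_-=0$ on this interval, \eqref{eq:weyl} gives $\lambda_n(c)^{1/2}\sim n/\rho_+(c)$ as $n\to\infty$ at fixed $c$. Comparing two values of $c$, we find $n_0$ such that \eqref{eq:lower} holds and $\lambda_n$ is decreasing for all $n\geq n_0$. All other zeros stay below $\lambda_{n_0}(c_1)$.

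These decreasing branches cannot follow the rising curve $\Lambda$ of Lemma \ref{lem:rossby}. Let $M$ be a large integer. For $M\leq j\leq2M$, let $s_j$ be the first point of $[c_1,c_Q)$ at which $\Lambda=3C_2j$. The $s_j$ increase with $j$. By Lemma \ref{lem:rossby}, there are $n_j\geq n_0$ with
\[
 |\lambda_{n_j}(s_j)-3C_2j|\leq C_2.
\]
If $j<j'$, then $\lambda_{n_j}(s_j)<\lambda_{n_{j'}}(s_{j'})$. As the branches are decreasing, $n_j\neq n_{j'}$. We obtain $M+1$ distinct positive integers, all bounded by $C\sqrt M$ because of \eqref{eq:lower}. This is impossible for large $M$.

\medskip
Thus \eqref{eq:S} fails, and the set of unstable wavenumbers is unbounded.
\end{proof}

\paragraph{Counting at a fixed wavenumber.}
We use the following compactness theorem \cite[Theorem 4.1.9]{Hor}. A sequence of subharmonic functions on a connected open set that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

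\begin{proof}[Proof of Theorem \ref{thm:count}]
The hypotheses persist on a slightly larger interval $I'$. This interval is admissible, and $\rho_-=0$ on it.

We first exclude large real zeros. Suppose that $D(c,\lambda)=0$ with $c\in I'$ and $\lambda$ real. Let $K$ be a component of $\{U>c\}$. By Lemma \ref{lem:real}(ii), $w$ vanishes at both ends of $K$. Since $c>c_-$, $p$ is bounded below on $K$ by a positive constant, uniformly on $I'$. Thus $w\not\equiv0$ on $K$, and integrating $(wz^0)'$ gives
\[
 \int_K\Big(\frac{(w'-a^0w)^2}p+\Big(b^0+\frac\lambda H\Big)w^2\Big)dy=0.
\]
The norms $\|a^0\|_2$ and $\|b^0\|_1$ are bounded on $I'$, and $\|w\|_\infty^2\leq2\|w\|_2\|w'\|_2$ on $K$. The integral is therefore positive for all $\lambda\geq\lambda_0$, for some $\lambda_0\geq1$ independent of $c$. Hence $D\neq0$ on $I'\times[\lambda_0,\infty)$.

By Lemma \ref{lem:real}(iii), $\beta_\xi=\arg D(\cdot,\lambda_0)+A(\cdot,\xi)$ is a continuous argument of $D(\cdot,\xi^2)$ on $I'$, and $\beta_\xi/\xi\to\pi\rho_+$ in $L^2(I')$. For $\Im c>0$, set
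\[
 F_\xi(c)=\frac1\pi\int_{I'}\frac{\beta_\xi(s)}{s-c}\,ds,\qquad F(c)=\int_{I'}\frac{\rho_+(s)}{s-c}\,ds,\qquad G_\xi=D(\cdot,\xi^2)\,e^{-F_\xi}.
\]
The Cauchy transform is bounded on $L^2$. So $F_\xi/\xi\to F$ in $L^2$ on horizontal lines, uniformly in their height, and also locally uniformly in the upper half-plane.

The argument of $G_\xi$ tends to $0$ on the interior of $I'$. By Schwarz reflection, $G_\xi$ extends holomorphically to $\Omega=\operatorname{int}I'+i(-1,1)$. Its zeros there are the unstable phase speeds and their conjugates.

The subharmonic functions $V_\xi=\xi^{-1}\log|G_\xi|$ are even in $\Im c$, and $V_\xi\leq C+|F_\xi|/\xi$ in the upper half of $\Omega$ by \eqref{eq:bound}. By the mean value inequality, they are locally uniformly bounded above in $\Omega$. By Lemma \ref{lem:wkb}, they converge off the real axis to
\[
 V(s+i\tau)=\Re(\Phi-F)(s+i|\tau|).
\]
The compactness theorem shows that $V_\xi\to V$ in $L^1_{\rm loc}(\Omega)$.

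Let $X(s+i\tau)=\varphi(s)\chi(\tau)$ be a test function on $\Omega$, with $\chi$ even and equal to $1$ near $0$. By \eqref{eq:growth}, for large $\xi$,
\[
 \iint V_\xi\,\Delta X=\frac{4\pi}\xi\sum_{c\text{ unstable}}\varphi(\Re c).
\]
On $I'$, we have $\Im(\Phi-F)=-2\pi\rho_+$ by \eqref{eq:ImPhi}. Green's formula and the Cauchy--Riemann equations give
\[
 \iint V\,\Delta X=2\int\varphi'\,\Im(\Phi-F)\,ds=4\pi\int\varphi\,d\rho_+.
\]
Thus $\xi^{-1}\sum\varphi(\Re c)\to\int\varphi\,d\rho_+$. Since $\rho_+$ is continuous, we conclude by approximating the indicator function of $I$ from above and below.
\end{proof}

\paragraph{Asymptotics of the Pr\"ufer angle.}
It remains to prove \eqref{eq:weyl}. It is a variant of the classical asymptotics for indefinite Sturm--Liouville problems \cite{AM}.

\begin{lemma}\label{lem:prufer}
Let $c$ be real, and either regular or outside $\Sigma$. Then \eqref{eq:weyl} holds, with a constant $C$ that depends only on $\|p\|_\infty$, $\|1/H\|_\infty$, $\ell$, $\|a^0\|_1$ and $\|b^0\|_1$.
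\end{lemma}

\begin{proof}
For a constant $s>0$, let $\phi$ be the angle of $(w,z^0/(s\xi))$, taken in the same quadrant as $\theta$. Then $|\phi-\theta|<\pi/2$ and
\[
 \phi'=\xi\Big(\frac{\sin^2\phi}{sH}-sp\cos^2\phi\Big)+g,\qquad|g|\leq|a^0|+\frac{|b^0|}{s\xi}.
\]
For $\xi\geq1$, the norm $\|g\|_1$ is bounded independently of $\xi$. Taking $s=1$ gives the bound in \eqref{eq:weyl}.

Fix $\delta\in(0,1)$ and split $K$ into finitely many intervals of two kinds. On those of the first kind, $p<0$, and $|p|$ and $H$ vary by a factor at most $1+\delta$. On those of the second kind, $p\geq-\delta$.

On an interval of the first kind, take $s=(H|p|)^{-1/2}$, evaluated at any one point. The increment of $\phi$ is then
\[
 (1+O(\delta))\,\xi\int(|p|/H)^{1/2}dy+O_\delta(1).
\]

On an interval $K'$ of the second kind, the choice $s=\delta^{-1/2}$ bounds the increment above by $C\sqrt\delta\,|K'|\,\xi+O_\delta(1)$. For a lower bound, take $s=1$. The coefficient of $\xi$ is nonnegative whenever $\phi$ lies in a fixed neighborhood of $\frac\pi2+\pi\mathbb Z$. Each downward passage through a component of this neighborhood uses a fixed amount of $\|g\|_1$. The increment is therefore bounded below independently of $\xi$. The intervals of the second kind contribute $O(\sqrt\delta)$ to the integral in \eqref{eq:weyl}.

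We sum over all intervals, divide by $\xi$, and let $\xi\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $H=1$ and $\Delta U=\max U-\min U$. Then $c_+=\min U+1$ and $c_-=\max U-1$.

\paragraph{Flows without rotation.}
Let $f=0$. For Couette flow $Q$ is constant, and the flow is stable if and only if $\Delta U\leq2$, in agreement with the computations of \cite{Sat}. If instead $U$ is smooth and $U''$ does not vanish, as for Poiseuille flow, the flow is stable if and only if $\Delta U\leq1$. Beyond this threshold every large wavenumber is unstable. The same statements hold for isentropic gas flow, where $\Delta U$ is the Mach number.

\paragraph{Linear shear across the equator.}
Let $f=\beta(y-\ell/2)$ and let $U$ be linear. For every $\beta>0$ we have $c_Q=\max U$, so the flow is stable if and only if $\Delta U\leq1$. An arbitrarily small $\beta$ thus halves the threshold of Couette flow.

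\paragraph{A jump of the Coriolis parameter.}
Let $U=y$, and let $f$ be piecewise constant with one upward jump at $y_1$. Then $c_+=1$, $c_-=\ell-1$ and $c_Q=y_1$. The flow is stable if and only if $\ell\leq2$ and $y_1\leq1$. The threshold depends on the position of the jump and not on its size.

\paragraph{Jets.}
Let $U$ and $f$ be smooth with $f'\geq0$. Assume that $U$ attains its maximum only at interior points where $U''<0$. Then $Q'=f'-U''>0$ near these points, although $Q$ need not be monotone. If $\Delta U>1$, Theorem \ref{thm:count} applies to intervals of regular values just below $\max U$. Every such jet is unstable at all large wavenumbers, with a number of unstable modes that grows at least linearly in $\xi$.

\end{document}
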